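\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ext}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of Wasserstein rigidity]{A short proof of Wasserstein
rigidity over $\Rn$ with strictly convex norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Str\"oher, Titkos and Virosztek proved that the Wasserstein space
$\Wp(\Rn,d_N)$ is isometrically rigid if $p\neq2$ and the norm $N$ is strictly
convex and $C^2$-smooth. We give a short, self-contained proof that does not
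use smoothness. It also gives rigidity for $p=2$ when $n\geq2$ and $N$ is an
$l_q$-norm with $1<q<\infty$, $q\neq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(M,d_M)$ be a complete separable metric space and let $1\leq p<\infty$.
The Borel probability measures on $M$ with finite $p$-th moment form the
Wasserstein space $\Wp(M,d_M)$, whose metric is
\[
d(\mu,\nu)=\inf\big\{\big(\E\,d_M^p(X,Y)\big)^{1/p}:\ X\sim\mu,\ Y\sim\nu\big\}.
\]
Here $X\sim\mu$ means that the random point $X$ has law $\mu$. The pair $(X,Y)$
is called a coupling, and it is optimal if it attains the infimum. By an
isometry we mean a distance-preserving bijection. Pushing measures forward by
an isometry $\psi$ of $M$ gives an isometry $\psi_\#$ of $\Wp(M,d_M)$. The
Wasserstein space is \emph{isometrically rigid} if it has no other isometries.

Rigidity can fail. Kloeckner \cite{K} found additional isometries over
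Euclidean spaces for $p=2$, and Che, Galaz-Garc\'ia, Kerin and
Santos-Rodr\'iguez \cite{CGKS} extended his construction to products with a
Hilbert factor. For $p\neq2$, on the other hand, Geh\'er, Titkos and Virosztek
proved rigidity over the line \cite{GTV1} and over Hilbert spaces \cite{GTV2}.
Balogh, Str\"oher, Titkos and Virosztek \cite[Theorem 1.1]{BSTV} then proved
the following theorem under the additional assumption that $N$ is $C^2$-smooth.

\begin{theorem}\label{thm1}
Let $N$ be a strictly convex norm on $\Rn$, and let $p\in[1,\infty)$,
$p\neq2$. Then $\Wp(\Rn,d_N)$ is isometrically rigid.
\end{theorem}

Here $d_N(x,y)=N(x-y)$, and strict convexity means that
$N(y-x)+N(x-z)=N(y-z)$ holds only if $x$ lies on the segment $[y,z]$.

For $p>2$, the proof in \cite{BSTV} finds an invariant subspace by studying the
Hessian of $N^p$, analyses the nonlinear nearest-point projections onto its
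translates, and inducts on the dimension, starting from \cite{GTV1}. A second
proof, valid for $p>1$ over all geodesic Polish spaces, comes from two recent
papers. Lenze \cite{L} shows that isometries preserve the set of
\emph{two-point measures}, that is, measures whose support has exactly two
points. He uses averages of distance functions on the Wasserstein space, and a
lattice built from the gap between independent and optimal transport costs.
Alattar, Che and Lenze \cite{ACL} deduce rigidity from this preservation. They
use the length geometry of the set of two-point measures and a compatibility
theorem for $l_p$-product decompositions. For $p=1$, see also the result of
Balogh, Titkos and Virosztek \cite{BTV} on Carnot groups. Our contribution is
therefore the proof of Theorem \ref{thm1}, not its statement.

The proof has three steps.
\begin{enumerate}
\item Isometries preserve Dirac masses and, for $p>1$, two-point measures. Both
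classes can be recognized by asking which geodesics can be prolonged.
\item An isometry that fixes each of these measures is the identity.
\item Among two-point measures, one with unequal weights is determined by its
distances to the Dirac masses. This follows by differentiating one identity
three times.
\end{enumerate}
The passage through two-point measures is also the plan of \cite{ACL,L}, and
step (2) is a case of \cite[Proposition 3.1]{ACL}. The simplification lies in
Propositions \ref{prop:two} and \ref{prop:potential}, which to our knowledge
are new. In our setting the first replaces the recognition theorem of \cite{L},
and the second replaces the length geometry and the decomposition theory of
\cite{ACL}. We use no earlier rigidity theorem, not even on the line.

The hypothesis $p\neq2$ is needed only to know that $|t|^p$ is not a polynomial
of degree at most two. As a result, a few more lines give the second theorem of
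\cite{BSTV}, which is stated there for $q>2$.

\begin{theorem}\label{thm2}
Let $n\geq2$, and let $N$ be the $l_q$-norm on $\Rn$, where $1<q<\infty$ and
$q\neq2$. Then $\mathcal{W}_2(\Rn,d_N)$ is isometrically rigid.
\end{theorem}

From optimal transport we use only the following textbook facts.
\begin{itemize}
\item Optimal couplings exist, and the finitely supported measures are dense in
$\Wp$ \cite[Theorems 4.1 and 6.18]{Villani}.
\item (Gluing.) A coupling of $\mu,\nu$ and a coupling of $\mu,\eta$ can be
realized on one probability space as $(X,Y)$ and $(X,Z)$, with $Y$ and $Z$
conditionally independent given $X$ \cite[Chapter 1]{Villani}.
\item (Monotone couplings.) If $U,V\in L^p$ are nondecreasing functions of the
same real random variable, then $(U,V)$ is an optimal coupling in
$\Wp(\R,|\cdot|)$ \cite[Theorem 2.18 and Remarks 2.19]{V}.
\end{itemize}

Sections \ref{sec:char}, \ref{sec:upgrade} and \ref{sec:potential} carry out
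the three steps in turn, and both theorems are proved in Section
\ref{sec:potential}. Throughout, $N$ is a strictly convex norm, $f=N^p$, all
measures belong to $\Wp(\Rn,d_N)$, and $\|\cdot\|_p$ is the $L^p$-norm of a
real random variable.

\section{Metric characterization of Dirac masses and two-point measures}
\label{sec:char}

We write $\nu\ext\mu$ if there is a measure $\eta\neq\mu$ with
\begin{equation}\label{eq:aligned}
d(\nu,\mu)+d(\mu,\eta)=d(\nu,\eta).
\end{equation}
Informally, a shortest path from $\nu$ to $\mu$ can be continued beyond $\mu$.
This relation is invariant under isometries, in particular under translations,
and $\mu\ext\mu$ always holds.

Suppose that \eqref{eq:aligned} holds. Glue any optimal coupling $(X,Y)$ of
$\mu,\nu$ to an optimal coupling $(X,Z)$ of $\mu,\eta$. Then
\begin{equation}\label{eq:chain}
d(\nu,\eta)\leq\|N(Z-Y)\|_p\leq\|N(X-Y)+N(Z-X)\|_p\leq d(\nu,\mu)+d(\mu,\eta),
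\end{equation}
so all three inequalities are equalities. By strict convexity, the second
equality gives
\begin{equation}\label{eq:segment}
X\in[Y,Z]\quad\text{almost surely.}
\end{equation}

We begin by reproving the characterization of Dirac masses in
\cite[Section 2]{BSTV}, which goes back to \cite[Lemma 3.5]{GTV2}.

\begin{proposition}\label{prop:dirac}
Let $p\geq1$. A measure $\nu$ is a Dirac mass if and only if $\nu\ext\mu$ for
every $\mu$.
\end{proposition}

\begin{proof}
Let $\nu$ be a Dirac mass, say $\nu=\delta_0$, and let $X\sim\mu\neq\nu$. The
law $\eta$ of $2X$ satisfies $d(\nu,\eta)=2d(\nu,\mu)$ and
$d(\mu,\eta)\leq\|N(X)\|_p=d(\nu,\mu)$. Hence $\eta\neq\mu$, and
\eqref{eq:aligned} holds.

Now let $y_1\neq y_2$ be points of $\supp\nu$, let $x$ be their midpoint, and
suppose that \eqref{eq:aligned} holds with $\mu=\delta_x$. Since $X$ is
constant, $Y$ and $Z$ are independent. So \eqref{eq:segment}, being a closed
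condition, gives $x\in[y,z]$ for all $y\in\supp\nu$ and $z\in\supp\eta$. But
$x\in[y_1,z]\cap[y_2,z]$ forces $z=x$. Thus $\eta=\delta_x$, and
$\nu\ext\delta_x$ fails.
\end{proof}

The next lemma is a form of the familiar fact that optimal trajectories do not
meet at intermediate times; compare \cite[Chapter 8]{Villani}.

\begin{lemma}\label{lem:nosplit}
Let $p>1$ and $\nu\ext\mu$. Then every optimal coupling of $\mu$ and $\nu$
sends each atom of $\mu$ to a single point.
\end{lemma}

\begin{proof}
The last step of \eqref{eq:chain} is Minkowski's inequality. Since $p>1$ and
$\eta\neq\mu$, equality there gives $N(X-Y)=cN(Z-X)$ almost surely, for a
constant $c\geq0$. Together with \eqref{eq:segment}, this gives
$Y=X-c(Z-X)$. Condition on $X=x$, where $x$ is an atom of $\mu$. Then $Y$ is
both a function of $Z$ and independent of $Z$, so it is almost surely constant.
\end{proof}

On the line, and for $p=2$, Kloeckner \cite[Lemma 5.1]{K} recognized two-point
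measures through extensions of geodesics. The following criterion is in the
same spirit.

\begin{proposition}\label{prop:two}
Let $p>1$. For a measure $\mu$ that is not a Dirac mass, the following are
equivalent:
\begin{enumerate}
\item $\mu$ is a two-point measure.
\item If $\nu$ is not a Dirac mass and $\nu\ext\mu$, then $\mu\ext\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\mu=\lambda\delta_{x_1}+(1-\lambda)\delta_{x_2}$, and
let $\nu\neq\mu$ be as in (2). By Lemma \ref{lem:nosplit}, an optimal coupling
of $\mu$ and $\nu$ has the form $x_i\mapsto y_i$. Here $y_1\neq y_2$, because
$\nu$ is not a Dirac mass.

For any $z_1\neq z_2$, the couplings of $\mu$ and
$\eta=\lambda\delta_{z_1}+(1-\lambda)\delta_{z_2}$ arise from $x_i\mapsto z_i$
by redirecting a mass $s\in[0,\min(\lambda,1-\lambda)]$ from each $x_i$ to the
other target. This changes the cost by $sG(z_1,z_2)$, where
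\[
G(z_1,z_2)=f(x_1-z_2)+f(x_2-z_1)-f(x_1-z_1)-f(x_2-z_2).
\]
A small $s>0$ splits the atoms of $\mu$, so Lemma \ref{lem:nosplit} forces
$G(y_1,y_2)>0$. By continuity, $G(z_1,z_2)>0$ for
$z_i=y_i+\varepsilon(y_i-x_i)$ with $\varepsilon>0$ small. For these points
$x_i\mapsto z_i$ is optimal, so
\[
d(\mu,\eta)=(1+\varepsilon)\,d(\mu,\nu),\qquad\text{while}\qquad
d(\nu,\eta)\leq\varepsilon\,d(\mu,\nu).
\]
Hence $\mu\ext\nu$.

$(2)\Rightarrow(1)$. Suppose that $\supp\mu$ contains three distinct points
$x_1,x_2,x_3$. We will contradict (2) by collapsing a ball that contains
exactly two of them. Label the points so that $x_1,x_2$ is a closest pair, and
translate so that $x_2=-x_1$. Since $0$ is not the midpoint of $[x_1,x_3]$,
strict convexity and
\[
2N(x_1)\leq N(x_1-x_3)\leq N(x_1)+N(x_3)
\]
give $N(x_1)<N(x_3)$. Fix $r$ strictly between these two numbers.

Let $X\sim\mu$, and let $R=rX/\max(N(X),r)$ be its radial retraction onto the
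ball $B=\{N\leq r\}$. Let $\nu$ and $\eta$ be the laws of $X-R$ and $X+R$, and
put $\rho=\|N(R)\|_p>0$. Clearly $d(\nu,\mu)\leq\rho$ and
$d(\mu,\eta)\leq\rho$. The two variables
\[
N(X\pm R)=N(X)\pm\min(N(X),r)
\]
are nondecreasing functions of $N(X)$, so they form an optimal coupling of
$N_\#\eta$ and $N_\#\nu$ on the line. As $N$ is $1$-Lipschitz, it follows that
\[
d(\nu,\eta)\geq\|N(X+R)-N(X-R)\|_p=2\rho.
\]
By the triangle inequality, all three bounds are equalities. Thus $\nu\ext\mu$,
and $(X-R,X)$ is an optimal coupling of $\nu$ and $\mu$.

Now $\nu(\{0\})=\mu(B)\in(0,1)$, so $\nu$ has an atom at $0$ and is not a Dirac
mass. Our optimal coupling sends this atom onto $\mu|_B$, whose support
contains both $x_1$ and $x_2$. By Lemma \ref{lem:nosplit}, with $\mu$ and $\nu$
exchanged, $\mu\ext\nu$ fails.
\end{proof}

\begin{corollary}\label{cor:preserve}
For every isometry $\Phi$ of $\Wp(\Rn,d_N)$ there is an isometry $\psi$ of
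$(\Rn,d_N)$ such that $\psi_\#^{-1}\circ\Phi$ fixes every Dirac mass. If $p>1$,
then every isometry maps two-point measures to two-point measures.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:dirac}, $\Phi$ permutes the Dirac masses. Define
$\psi$ by $\Phi(\delta_x)=\delta_{\psi(x)}$; it is an isometry because
$d(\delta_x,\delta_y)=N(x-y)$. The second claim now follows from Proposition
\ref{prop:two}.
\end{proof}

\section{Upgrading rigidity from two-point measures}
\label{sec:upgrade}

For $p>1$, the next statement is contained in \cite[Proposition 3.1]{ACL},
which builds on \cite[Lemma 3.17]{GTV2}. We give a short proof along the same
lines.

\begin{proposition}\label{prop:upgrade}
Suppose that $p>1$ or $n\geq2$. If an isometry $\Phi$ fixes all Dirac masses
and all two-point measures, then it is the identity.
\end{proposition}

\begin{proof}
Put $g_a(x)=f(x-a)-f(x)$. For every measure $\mu$, every $a\neq0$ and every
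$c\in\R$,
\begin{align*}
\min_{0\leq\lambda\leq1}
\Big(d^p\big(\mu,\lambda\delta_0+(1-\lambda)\delta_a\big)+c\lambda\Big)
&=\int\min\big(f(x-a),f(x)+c\big)\,d\mu(x)\\
&=\int f\,d\mu+\int\min(g_a,c)\,d\mu.
\end{align*}
Indeed, when $\lambda$ is free, each point $x$ goes to the cheaper of the two
targets, with a surcharge $c$ at the target $0$. The left side is unchanged if
$\mu$ is replaced by $\Phi(\mu)$, and the right derivative of the last line in
$c$ is $\mu(\{g_a>c\})$. Hence
\begin{equation}\label{eq:laws}
(g_a)_\#\Phi(\mu)=(g_a)_\#\mu.
\end{equation}

Next, if $x\neq y$, then $g_a(x)\neq g_a(y)$ for Lebesgue-almost every $a$. To
see this, let $a$ run along a line $a_0+t(y-x)$. Then
\[
g_a(x)-g_a(y)=\varphi(t+1)-\varphi(t)+f(y)-f(x),\qquad
\varphi(t)=f\big(a_0-y+t(y-x)\big).
\]
The function $f$ is strictly convex on every line that misses the origin, and
on every line if $p>1$. So, with at most one exceptional line when $p=1$, the
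difference is strictly increasing in $t$ and has at most one zero. Fubini's
theorem gives the claim.

Now let $\mu$ have finite support $S$, and let $y\in\supp\Phi(\mu)$. Choose
$a\neq0$ so that $g_a$ is injective on $S\cup\{y\}$. By \eqref{eq:laws} and the
continuity of $g_a$, we have $g_a(y)\in g_a(S)$, so $y\in S$. Thus $\Phi(\mu)$
is supported in $S$. Since $g_a$ is injective on $S$, \eqref{eq:laws} gives
$\Phi(\mu)=\mu$. By density, $\Phi$ is the identity.
\end{proof}

\section{Isometric rigidity using potential functions}
\label{sec:potential}

By Corollary \ref{cor:preserve}, both theorems reduce to showing that an
isometry $\Phi$ which fixes every Dirac mass is the identity. Fix such a
$\Phi$. As in \cite{GTV2,BSTV}, we use the potential
\[
\cT_\mu(x)=d^p(\mu,\delta_x)=\int f(x-y)\,d\mu(y),
\]
which satisfies $\cT_{\Phi(\mu)}=\cT_\mu$.

\subsection{First case: $p=1$}

\begin{proof}[Proof of Theorem \ref{thm1} for $p=1$]
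Let $a\neq b$. By strict convexity, $\mu$ is supported in $[a,b]$ if and only
if $\cT_\mu(a)+\cT_\mu(b)=N(b-a)$. In that case $\mu$ is the law of $a+U(b-a)$
for a real random variable $U$, and
\[
\cT_\mu\big(a+t(b-a)\big)=N(b-a)\,\E|t-U|.
\]
The right derivative of $\E|t-U|$ is $2\,\mathbb{P}(U\leq t)-1$, so $\cT_\mu$
determines $\mu$. Hence $\Phi$ fixes every measure supported in a segment. We
conclude by density if $n=1$, and by Proposition \ref{prop:upgrade} if
$n\geq2$.
\end{proof}

\subsection{Second case: $p>1$, $p\neq2$}

We need only the following property of $f$:
\begin{equation}\tag{Q}\label{Q}
\text{if $t\mapsto f(x+tu)$ is a polynomial of degree at most $2$ for every
$x$, then $u=0$.}
\end{equation}
It holds whenever $p\neq2$, because $f(tu)=|t|^pf(u)$.

Let $\partial_u$ denote the derivative along the vector $u$, in the sense of
distributions. If $\partial_u^3f=0$, then the mollifications of $f$ are
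polynomials of degree at most $2$ along every line $x+tu$, and so is their
pointwise limit $f$. Therefore \eqref{Q} implies
\begin{equation}\label{eq:Q}
\partial_u^kf=0\ \text{ for some }k\in\{1,2,3\}\quad\Longrightarrow\quad u=0.
\end{equation}

\begin{proposition}\label{prop:potential}
Assume \eqref{Q}. Let $\mu$ and $\nu$ be two-point measures with
$\cT_\mu=\cT_\nu$. If the two weights of $\mu$ are different, then $\mu=\nu$.
\end{proposition}

\begin{proof}
Translate both measures so that $\mu$ has mean $0$. Then $\mu$ and $\nu$ are
the laws of $\xi v$ and $m+\zeta w$, where $m\in\Rn$, $v,w\in\Rn\setminus\{0\}$,
and $\xi,\zeta$ are two-valued real random variables of mean $0$ and variance
$1$. Such a variable takes values $s>0$ and $-1/s$, with probabilities
$1/(1+s^2)$ and $s^2/(1+s^2)$. Its third moment $s-1/s$ therefore determines
its law, and vanishes only for equal weights. Changing the signs of $(\xi,v)$
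and of $(\zeta,w)$ if necessary, we may assume that
\[
\alpha=\E\xi^3>0,\qquad\beta=\E\zeta^3\geq0.
\]
We must show that $m=0$, $v=w$ and $\alpha=\beta$.

Evaluate $\cT_\mu=\cT_\nu$ at $-x/t$ and multiply by $|t|^p$. By homogeneity,
\[
\E f(x+t\xi v)=\E f\big(x+t(m+\zeta w)\big)\qquad(x\in\Rn,\ t\in\R),
\]
the case $t=0$ being trivial. After integration against a test function in $x$,
both sides are smooth in $t$, and we differentiate at $t=0$. The first
derivative gives $\partial_mf=0$, so $m=0$ by \eqref{eq:Q}. The second and
third derivatives then give
\[
\partial_v^2f=\partial_w^2f,\qquad\alpha\,\partial_v^3f=\beta\,\partial_w^3f.
\]
Write $v=a+b$ and $w=a-b$. The first equation says that
$\partial_a\partial_bf=0$. All mixed terms thus drop out of the second, which
becomes
\[
0=(\alpha-\beta)\,\partial_a^3f+(\alpha+\beta)\,\partial_b^3f
=(\alpha+\beta)\,\partial_{\kappa a+b}^3f,
\qquad\kappa=\sqrt[3]{\frac{\alpha-\beta}{\alpha+\beta}}\in\R.
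\]
By \eqref{eq:Q}, $b=-\kappa a$. Hence
$\partial_b^2f=-\kappa\,\partial_a\partial_bf=0$, and \eqref{eq:Q} gives $b=0$.
So $v=w=a\neq0$. Finally, $\kappa a=0$ gives $\kappa=0$, that is,
$\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $p>1$]
Let $\mu$ be a two-point measure with unequal weights. By Corollary
\ref{cor:preserve}, $\Phi(\mu)$ is a two-point measure. It has the same
potential as $\mu$, so $\Phi(\mu)=\mu$ by Proposition \ref{prop:potential}. By
continuity, $\Phi$ also fixes the two-point measures with equal weights.
Proposition \ref{prop:upgrade} shows that $\Phi$ is the identity.
\end{proof}

\subsection{Special case: $p=2$ and $l_q$-norms}

\begin{proof}[Proof of Theorem \ref{thm2}]
The $l_q$-norm is strictly convex, and the preceding proof used $p\neq2$ only
through \eqref{Q}. So it suffices to verify \eqref{Q} for $f=N^2$. Let
$u\neq0$. Since $n\geq2$, there is an index $i$ with
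$A=\sum_{j\neq i}|u_j|^q>0$. Let $e_i$ be the $i$-th standard basis vector. As
$t\to0$,
\[
f(e_i+tu)-(1+tu_i)^2=\big(|1+tu_i|^q+A|t|^q\big)^{2/q}-(1+tu_i)^2
=\frac{2A}{q}\,|t|^q\,\big(1+o(1)\big).
\]
No polynomial of degree at most $2$ behaves in this way, because
$q\notin\{0,1,2\}$. Hence \eqref{Q} holds.
\end{proof}

\end{document}
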